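\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,amsfonts,geometry}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\lap}{\triangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Indefinite fractional problems with analytic weights]{Indefinite fractional elliptic problems with analytic weights and a priori estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an a priori bound for the positive solutions of the indefinite fractional elliptic problem, for every order $0<\alpha<2$, every subcritical exponent and every nontrivial real-analytic weight. The zero set of the weight may have arbitrary singularities and may meet the boundary. The blow-up method breaks down in this generality, because the limit equations can have positive solutions. We use instead a Pohozaev inequality for a log-Lipschitz Euler vector field, which we construct for every analytic function.
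\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the indefinite problem
\begin{equation}\label{frac}
\left\{
\begin{array}{rll}
(-\lap)^{\frac{\alpha}{2}}u=&\lambda u+a(x)g(u)\quad&\mbox{in }\Omega,\medskip\\
u\ge&0&\mbox{in }\Omega,\medskip\\
u=&0&\mbox{in }\R^n\setminus\Omega,
\end{array}\right.
\end{equation}
where $0<\alpha<2$, $n>\alpha$, $\lambda\in\R$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain with outer normal $\bn$. The function $g\in C^1([0,\infty))$ satisfies
\begin{equation}\label{ggg}
\lim_{t\to\infty}\frac{g(t)}{t^p}=1\quad\mbox{for some }p>1 .
\end{equation}
The weight $a$ may change sign. We ask only that it be analytic in suitable local coordinates, in the following sense.

\medskip
\noindent{\bf (A)} {\it Each point of $\bar\Omega$ has a neighborhood $U$, a $C^2$ diffeomorphism $\Phi$ of $U$ onto a ball, and real-analytic functions $a_0,b_0\not\equiv0$ on that ball, such that
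$$a=\theta\cdot(a_0\circ\Phi)\ \mbox{ in }U\cap\Omega,\qquad b_0\circ\Phi=0\ \mbox{ on }U\cap\partial\Omega,$$
where $\theta$ is a positive Lipschitz function on $U$.}
\medskip

There are two usual Dirichlet realizations of $(-\lap)^{\alpha/2}$, the spectral one and the restricted one. We treat both through the extension of \cite{CS}, \cite{BCDS}. Put $dm=y^{1-\alpha}dxdy$ on $\R^{n+1}_+$, and
$$D=(\R^n\setminus\Omega)\times[0,\infty)\ \mbox{ (spectral)},\qquad D=(\R^n\setminus\Omega)\times\{0\}\ \mbox{ (restricted)}.$$
Complete $C_c^\infty(\overline{\R^{n+1}_+})$ in the norm $\|\nabla w\|_{L^2(m)}$, and let $\mathcal H$ consist of the elements vanishing on $D$. A solution of \eqref{frac} is the trace $u$, assumed nonnegative and bounded, of a function $w\in\mathcal H$ with
\begin{equation}\label{weak}
\int\nabla w\cdot\nabla\zeta\,dm=\int_\Omega\big(\lambda u+a g(u)\big)\zeta(x,0)\,dx\qquad\mbox{for all }\zeta\in\mathcal H .
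\end{equation}
The normalizing constant of the extension has been absorbed in $\lambda$ and $a$.

A priori bounds are what degree and bifurcation arguments require. For $\alpha=2$, Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} obtained them when $\nabla a\ne0$ on the zero set of $a$ and $p<\frac{n+2}{n-1}$. Chen and Li \cite{CL} removed the extra restriction on $p$. Weights behaving like a power of the distance to a hypersurface were studied in \cite{AL}, \cite{DL}, \cite{LS}. Chen and Zhu \cite{CZ} proved the bound for the spectral fractional Laplacian when $1\le\alpha<2$, $p<\frac{n+\alpha}{n-\alpha}$, and $a$ changes sign with nonzero gradient across an interior hypersurface. Their Liouville theorem for $(-\lap)^{\alpha/2}u=x_1u^p$ was extended to all orders in \cite{CLZ} and \cite{BDGQ}. Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} deduced the bound for the restricted operator, again when the zero set is a smooth interior hypersurface.

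The fractional results just quoted follow the blow-up method of Gidas and Spruck \cite{GS}. The regularity of the zero set ensures that every limit equation obeys a Liouville theorem. At a singular zero this can fail. Take $n\ge3$ and $a=x_n^4-|x'|^2$. Rescaling by $t^2$ around $(0,t)$ and letting $t\to0$ leads to
$$(-\lap)^{\frac\alpha2}v=(1-|x'|^2)v^p\quad\mbox{in }\R^n .$$
For subcritical $p$ this equation has a positive solution independent of $x_n$, obtained by maximizing $\int(1-|x'|^2)|v|^{p+1}$ on the unit ball of $\dot H^{\alpha/2}(\R^{n-1})$. Our main result is that the bound holds nevertheless.

\begin{theorem}\label{th1}
Let $0<\alpha<2$ and $1<p<\frac{n+\alpha}{n-\alpha}$, and assume \eqref{ggg} and {\rm (A)}. For each $\Lambda>0$ there is a constant $C$ such that every solution of \eqref{frac} with $|\lambda|\le\Lambda$, for the spectral or the restricted operator, satisfies
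$$\|u\|_{\infty}\le C .$$
\end{theorem}

Checking (A) gives the following cases.

\begin{corollary}
The bound of Theorem \ref{th1} holds in each of these situations.
\begin{enumerate}
\item[(a)] $a\not\equiv0$ is real-analytic near $\bar\Omega$, and $\partial\Omega$ is Lipschitz and lies in the zero set of a nontrivial analytic function. For instance, $a$ is any nonzero polynomial and $\Omega$ is a ball or a convex polyhedron.
\item[(b)] $\partial\Omega$ is $C^2$, and $a$ is Lipschitz and has no zero on $\partial\Omega$. Near each of its zeros, $a$ is either $C^2$ with nonzero gradient, or analytic and not identically zero, or smooth with a nondegenerate critical point there.
\end{enumerate}
\end{corollary}

The range of $p$ is optimal. Indeed, for $a\equiv1$, $g(t)=t^{(n+\alpha)/(n-\alpha)}$ and $n\ge2\alpha$, the restricted problem in a ball has positive solutions for small $\lambda>0$ \cite{SV} but none for $\lambda=0$ \cite{RS}. Theorem \ref{th1} does not cover weights that vanish on an open set, nor the non-Lipschitz weights allowed in \cite{BDGQ}.

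No Liouville theorem enters the proof. As in \cite{FLN}, we rely on a Pohozaev identity. For a homogeneous weight one would use the Euler field $x$. We show that every analytic weight has a substitute for it. Write
$$\ell(s)=1+\log\frac1s,\qquad N(x,r)=\sup_{B(x,r)\cap\Omega}|a| .$$

\begin{theorem}\label{th2}
Assume {\rm (A)}. There are a continuous map $X:\R^n\times[0,1]\to\R^n$ and symmetric matrices $M(x,s)\ge0$, both locally Lipschitz for $0<s\le1$, with the following properties.
\begin{enumerate}
\item[(i)] $|X|+|\partial_sX|\le C$, $\ |M|\le C\ell(s)$, $\ |D_xM|+|\partial_sM|\le C/s$, and
$$|D_xX-\ell(s)I+M|\le C .$$
\item[(ii)] $X(x,0)\cdot\nabla a=a\log\frac1{|a|}+O(|a|)$ a.e. in $\Omega$, and $X(x,0)\cdot\bn=0$ a.e. on $\partial\Omega$.
\item[(iii)] $s|M\nabla a|\le CN(x,s)$ a.e. in $\Omega$, and $|M\bn|\le C$ a.e. on $\partial\Omega$.
\end{enumerate}
\end{theorem}

Thus, at scale $s$, the field is a dilation of rate $\ell(s)$, except in directions along which $a$ and $\Omega$ are almost invariant. The dilation gives a positive term in the Pohozaev identity because $p$ is subcritical. The remaining directions contribute with the same sign because $u\ge0$; this is Proposition \ref{pro1} below. The other main errors are smaller by the factor $\ell(s)$.

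The idea that positivity gives a sign to the effect of stretching in one direction comes from the recent proof of the Lane--Emden conjecture \cite{O}. See also Mei and Wei \cite{MW}, and Wang and Xie \cite{WX}, who use Brock's continuous symmetrization \cite{Br}. Proposition \ref{pro1} is a version of this idea for sign-changing weights, proved by a different deformation. Vector fields built from a resolution of singularities were used by Palamodov \cite{Pal} in the study of unstable equilibria; see also \cite{BP}.

Section 2 contains the energy inequality in invariant directions. Theorem \ref{th2} is proved in Section 3, and Theorem \ref{th1} in Section 4.

\section{Energy inequality for the fractional indefinite problem}

Let $\Cy_R=B_R\times[0,R)$. Test functions in $\Cy_R$ have compact support there and need not vanish at $y=0$. Integrals in $dx$ are taken on $y=0$. We use freely the Poincar\'e, trace and compactness theorems for the weight $y^{1-\alpha}$, and the local maximum principle \cite{FKS}, \cite{JLX}: if $v\ge0$ and $\int\nabla v\cdot\nabla\zeta\,dm\le C_0\int v\zeta\,dx$ for all test functions $\zeta\ge0$ in $\Cy_R$, then
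\begin{equation}\label{moser}
\sup_{\Cy_{R'}}v\le C(C_0,R,R')\,\|v\|_{L^2(\Cy_R,m)},\qquad R'<R .
\end{equation}
If a function vanishes on $D$ and solves the extension problem with boundary datum $f$, then its absolute value is a subsolution with datum $|f|$ across $D$. So \eqref{moser} also applies near $\partial\Omega$.

In this section $\Omega_0$ is either $B_3$ or the part of $B_3$ above a Lipschitz graph, and $D_0$ is defined from $\Omega_0$ as $D$ is from $\Omega$. Let $P$ be a bounded function, vanishing outside $\Omega_0$. Let $w\ge0$ have locally finite energy in $\Cy_3$, vanish on $D_0$, have a bounded trace $u$, and satisfy
\begin{equation}\label{model}
\int\nabla w\cdot\nabla\zeta\,dm=\int Pu^p\zeta\,dx
\end{equation}
for all test functions vanishing on $D_0$. Fix an $L$-Lipschitz function $0\le\phi\le1$ supported in $\overline{\Cy_1}$, and put
$$I(v)=\frac12\int\phi|\nabla v|^2dm-\frac1{p+1}\int\phi Pv^{p+1}dx .$$

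\begin{proposition}\label{pro1}
Suppose that $\Omega_0$ and $P$ are invariant in $B_3$ under translations along a unit vector $e\in\R^n$. Then for every $\eps>0$,
$$\int\phi|\partial_ew|^2dm-I(w)\le\eps\int_{B_3}|P|u^{p+1}dx+C_\eps\int_{\Cy_3}w^2dm,$$
where $C_\eps$ depends only on $\eps,L,n,\alpha,p$.
\end{proposition}

We first prove a one-dimensional lemma.

\begin{lemma}\label{line}
Let $v\in C^1(\R)$ and $v_\tau(t)=\min_{[t,t+\tau]}v$. Let $\phi\ge0$ be $L$-Lipschitz with compact support. Then for $r>0$,
$$\int\phi\,(v'^2-v_r'^2)\le\frac14\int_0^r\liminf_{h\to0^+}\frac1h\int\phi\,|v_\tau'(t+h)-v_\tau'(t)|^2dt\,d\tau+Lr\int_{{\rm supp}\,\phi}v'^2 .$$
\end{lemma}

\begin{proof}
A point $t$ with $v'(t)\ne0$ is an endpoint of a component of $\{v>v(t)\}$. If this component has length at least $r$, then $v_r(t)=v(t)$ when $v'(t)>0$, and $v_r(t-r)=v(t)$ when $v'(t)<0$. The corresponding derivatives agree a.e., and they have opposite signs in the two cases. Hence such points contribute at most $\int\phi v_r'^2$ to $\int\phi v'^2$, apart from the error made in shifting $\phi$ by $r$.

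By Sard's theorem, almost every other point with $v'\neq0$ is an endpoint of a component $(t,t+\tau(t))$ with
$$\tau(t)<r,\qquad \kappa_1=v'(t)>0,\qquad \kappa_2=-v'(t+\tau(t))>0 .$$
The left endpoints $t$ form an open set $\mathcal O$, on which $1+\tau'=-\kappa_1/\kappa_2$. Parametrize both endpoints by $t$. Apart from shifting $\phi$ by at most $r$, they contribute
$$\int_{\mathcal O}\phi\,\kappa_1(\kappa_1+\kappa_2)\,dt=\int_{\mathcal O}\phi\,\kappa_1\kappa_2|\tau'|\,dt=\int_0^r\sum_{\tau(t)=\tau}\phi(t)\kappa_1\kappa_2\,d\tau .$$
If $\tau(t)=\tau$, then $v_\tau=v$ just to the left of $t$ and $v_\tau=v(\cdot+\tau)$ just to the right. So $v_\tau'$ jumps by $\kappa_1+\kappa_2$ at $t$, and the lower limit in the statement is at least $\sum\phi(t)(\kappa_1+\kappa_2)^2\ge4\sum\phi(t)\kappa_1\kappa_2$. The shifting errors add up to at most the last term in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro1}]
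Put $\|w\|=\|w\|_{L^2(\Cy_3,m)}$ and $\cE=\int_{B_3}|P|u^{p+1}dx+\|w\|^2$. Write $v^\theta=v(\cdot+\theta e)$. Constants $C_w$ may depend on $w$ and $P$. We divide the proof into four steps.

\medskip
\emph{Step 1: A family of supersolutions.} Caccioppoli's inequality gives $\int_{\Cy_{5/2}}|\nabla w|^2dm\le C\cE$. Difference quotients of $w$ along $e$ solve a linear problem with a bounded coefficient. By \eqref{moser}, $w$ is therefore locally Lipschitz along $e$. For $0\le\tau\le\frac14$ define
$$w_\tau=\min_{0\le\theta\le\tau}w^\theta .$$
Each $w^\theta$ solves \eqref{model}. Hence the minimum $v$ of $w$ and finitely many $w^\theta$ is a supersolution, whatever the sign of $P$. Testing with $\chi^2(w-v)\ge0$, for a cutoff $\chi$, gives $\int_{\Cy_2}|\nabla v|^2dm\le C\cE$. Passing to the limit, $w_\tau$ is a supersolution of \eqref{model}, it vanishes on $D_0$, and
$$\int_{\Cy_2}|\nabla w_\tau|^2dm\le C\cE .$$

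\emph{Step 2: Comparison of energies.} Let $V(\tau)=\frac1{p+1}\int\phi|P|w_\tau^{p+1}dx$. We claim that, for $0\le\theta\le h$ and $\tau+h\le\frac14$,
\begin{equation}\label{basic}
\begin{split}
\frac12\int\phi|\nabla(w_\tau^\theta-w_{\tau+h})|^2dm\le{}& I(w_\tau)-I(w_{\tau+h})+Ch\cE\\
&+\min\{C_wh^2,\ V(\tau)-V(\tau+h)\}.
\end{split}
\end{equation}
Let $v=w^\theta_\tau$ and $z=w_{\tau+h}$. Since $z=\min_{0\le\theta'\le h}w_\tau^{\theta'}$, we have $0\le v-z\le C_wh$ and $\|v-z\|_{L^2(\Cy_1,m)}\le Ch\cE^{1/2}$. Testing the inequality for $z$ with $\phi(v-z)$ yields
$$I(v)-I(z)\ge\frac12\int\phi|\nabla(v-z)|^2dm-Ch\cE-\int\phi|P|\Big(\frac{v^{p+1}-z^{p+1}}{p+1}-z^p(v-z)\Big)dx .$$
The bracket is at most $C_wh^2$, and also at most $(v^{p+1}-z^{p+1})/(p+1)$. As $P$ is invariant and $\phi$ is Lipschitz, replacing $w_\tau^\theta$ by $w_\tau$ in $I$ or in $\int\phi|P|v^{p+1}$ costs at most $Ch\cE$. This proves \eqref{basic}.

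\medskip
\emph{Step 3: For $0<r\le\frac18$,}
\begin{equation}\label{mono}
\int\phi|\partial_ew|^2dm-I(w)\le\int\phi|\partial_ew_r|^2dm-I(w_r)+Cr\cE .
\end{equation}
If $h\le\tau$, then $w_{\tau+h}=\min\{w_\tau,w_\tau^h\}$. Averaging \eqref{basic} for $\theta=0$ and $\theta=h$, we obtain
$$\frac14\int\phi|\nabla(w_\tau^h-w_\tau)|^2dm\le I(w_\tau)-I(w_{\tau+h})+Ch\cE+C_wh^2 .$$
Divide by $h$ and integrate over $h<\tau<r$. By \eqref{basic}, $\limsup_{\tau\to0}I(w_\tau)\le I(w)$. By weak lower semicontinuity, $\liminf_{\tau\to r}I(w_\tau)\ge I(w_r)$. Therefore
$$\limsup_{h\to0}\frac1{4h}\int_h^r\!\int\phi|\partial_e(w_\tau^h-w_\tau)|^2dm\,d\tau\le I(w)-I(w_r)+Cr\cE .$$
On each segment parallel to $e$ with $y>0$, the function $w$ is smooth or identically zero. Lemma \ref{line} and Fatou's lemma now give \eqref{mono}.

\medskip
\emph{Step 4: Choice of $r$.} Fix an integer $J\ge4$. The function $\Theta(\tau)=I(w_\tau)+V(\tau)$ takes values in $[0,C\cE]$. Hence some $h=2^{-j}$ with $J\le j<2J$ satisfies $\Theta(h)-\Theta(2h)\le C\cE/J$. Take $r=2h$. By \eqref{basic} with $\tau=h$,
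$$\int\phi|\partial_ew_h^\theta-\partial_ew_r|^2dm\le C\cE/J\qquad(0\le\theta\le h).$$
The average of $\partial_ew_h^\theta$ over $\theta\in[0,h]$ is $(w^h_h-w_h)/h$, and $0\le w_h\le w$. Thus
$$\int\phi|\partial_ew_r|^2dm\le C\cE/J+C_J\|w\|^2 .$$
Finally, testing the inequality for $w_r$ with $\phi w_r$ gives
$$I(w_r)\ge\Big(\frac12-\frac1{p+1}\Big)\int\phi|\nabla w_r|^2dm-C\cE^{1/2}\|w\|\ge-C\cE^{1/2}\|w\| .$$
So the right side of \eqref{mono} is at most $C\cE/J+C_J\|w\|^2$. We conclude by taking $J$ large.
\end{proof}

\section{Euler vector field for analytic weights}

We first record a consequence of (A). For $x\in\bar\Omega$ and $r>0$,
\begin{equation}\label{doub}
N(x,2r)\le CN(x,r),\qquad {\rm Lip}\big(a;\,B(x,r)\cap\Omega\big)\le CN(x,r)/r\quad(r\le1).
\end{equation}
Indeed, on a compact set $a_0$ vanishes to order at most some $k$. For small $r$, Taylor's formula and the equivalence of norms on polynomials show that the supremum of $|a_0|$ over any ball of radius $cr$ in $B(\xi,r)$ is comparable to $\sum_{|\kappa|\le k}r^{|\kappa|}|\partial^\kappa a_0(\xi)|$. Since $B(x,r)\cap\Omega$ contains a ball of radius $cr$, \eqref{doub} follows. In particular $cr^C\le N(x,r)\le C$ for $r\le1$.

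We shall use three known theorems.

\medskip
\noindent{\bf Lipschitz stratification} (Parusi\'nski \cite{P1}, \cite{P2}; see \cite[Proposition 1.5]{P1}). A compact semianalytic set has a finite stratification into subanalytic manifolds, compatible with any given finite family of compact semianalytic subsets, whose closed skeleta $S_0\subset S_1\subset\cdots$ have the following property. If $S_{j-1}\subset W\subset S_j$, a vector field on $W$ that is tangent to the strata, $L$-Lipschitz and bounded by $L$ extends to a $CL$-Lipschitz field on $S_j$ tangent to the strata.

\medskip
\noindent{\bf Resolution of singularities} (Hironaka; see \cite[Section 4]{BM}). Given finitely many nontrivial analytic functions on a connected analytic manifold, there is a proper surjective analytic map $\pi$ from another analytic manifold such that, in local coordinates, each function composed with $\pi$ is a monomial times a nonvanishing function.

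\medskip
\noindent{\bf Finiteness principle} (Fefferman and Shvartsman \cite[Theorem 1.1]{FS}). To each point $x$ of a metric space assign a nonempty compact convex set $\mathcal K(x)\subset\R^n$. If every subset of at most $2^n$ points has an $L$-Lipschitz selection of $\mathcal K$, then the whole space has a $C(n)L$-Lipschitz selection.

\begin{proof}[Proof of Theorem \ref{th2}]
Properties (i)--(iii) are preserved by a smooth partition of unity in $x$. Outside $\bar\Omega$ we may take $X=0$ and $M=\ell(s)I$. So it suffices to work in a small ball $U$, of diameter less than $1$, centered at a point of $\bar\Omega$. Put $f_1=a_0\circ\Phi$ and $f_2=b_0\circ\Phi$. Call a field $Y$ on $U$ \emph{admissible} if
$$|Y|+{\rm Lip}\,Y\le C,\qquad |Y\cdot\nabla f_l|\le C|f_l|\quad(l=1,2).$$

\emph{Step 1: The strata.} Suppose first that $\Phi$ is the identity. Identify $x$ with $(x,0)\in\R^{n+1}$. Let $\Pi\subset\R^{n+1}$ be a compact box which contains $\bar U$ in its interior and contains the graphs of $f_1,f_2$ over its section by $\R^n$. Take a Lipschitz stratification $S_0\subset\dots\subset S_{n+1}=\Pi$ compatible with that section and the two graphs.

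Let $(Y,Y_{n+1})$ be a field on $\Pi$, tangent to the strata, with bound and Lipschitz constant $C$. Then $Y_{n+1}(x,0)=0$ and $Y_{n+1}(x,f_l(x))=Y(x,f_l(x))\cdot\nabla f_l(x)$. Comparing the points $(x,0)$ and $(x,f_l(x))$ shows that $Y(\cdot,0)$ is admissible.

Let $q\in S_j\setminus S_{j-1}$, $T=T_qS_j$ and $\delta=\min\{1,\dist(q,S_{j-1})\}$. We claim the following.
\begin{enumerate}
\item[(S1)] Each $v\in T$ is the value at $q$ of a field on $\Pi$, tangent to the strata, with bound and Lipschitz constant $C|v|/\delta$.
\item[(S2)] There is a function $\omega\ge0$ with $\int_0^{c\delta}\omega(R)\frac{dR}R\le C$ such that, for $R\le c\delta$, the part in $B(q,R)$ of each of the sets $S_j$ and $q+T$ lies within distance $R\,\omega(R)$ of the other set.
\end{enumerate}
For (S1), extend successively the field equal to $v$ at $q$ and to $0$ on $S_{j-1}$.

For (S2), apply (S1) to an orthonormal basis $v_i$ of $T$. On $B(q,c\delta)$, recombine the resulting fields so that their projections on $T$ are exactly $v_i$. Their flows preserve $S_j$. Thus, for $z\in S_j\cap B(q,R)$ and $v\in T$ with $|v|\le R$, the set $S_j$ contains a point $z+v+v'$ with $v'\perp T$ and $|v'|\le CR^2/\delta$. The choice $z=q$ gives one half of (S2).

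For the other half, move $z$ in this way into the slice $S_j\cap(q+T^\perp)\cap B(q,c\delta)$. The slice is discrete by transversality. It has at most $C$ points, by the uniform bound on the number of components in a subanalytic family \cite{BM}. If $h_i$ are their distances to $q$, then (S2) holds with
$$\omega(R)=C\Big(\frac R\delta+\sum_{h_i\le CR}\frac{h_i}R\Big).$$

For a general $\Phi$, do this in the chart and pull everything back by $\Phi\times{\rm id}$. A $C^2$ diffeomorphism preserves admissibility, (S1) and (S2), up to constants.

\medskip
\emph{Step 2: The matrices $M$.} For $0<\tau\le1$ define on $\R^{n+1}$
$$\varphi_\tau=\frac12\min_{0\le j\le n+1}\big(\dist(\cdot,S_j)^2+j\tau^2\big).$$
Mollify $\varphi_\tau$ with a standard mollifier supported in a ball of radius $\tau/2$, and let $\psi_\tau$ be the restriction of the result to $U$. We have $0\le\varphi_\tau\le C\tau^2$ within distance $\tau$ of $U$, and $\frac12|z|^2-\varphi_\tau(z)$ is convex. Hence $|D^k\psi_\tau|\le C\tau^{2-k}$ for $k\le3$, and $M_\tau:=I-D^2\psi_\tau\ge0$. Set
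$$X_0(x,s)=\int_s^1\nabla\psi_\tau(x)\frac{d\tau}\tau,\qquad M(x,s)=\int_s^1M_\tau(x)\frac{d\tau}\tau .$$
Then $D_xX_0=\log\frac1s\,I-M$. So (i) holds for $X_0$, and also for $X_0+Z$ whenever $Z(x)$ is bounded and Lipschitz.

We claim that for $x\in U$ and $z\in\R^n$ with $|z|\le s$,
\begin{equation}\label{adm}
\mbox{there is an admissible $Y$ with }\ |Y(x)-M(x,s)z|\le Cs .
\end{equation}
Let $d_j=\min\{1,\dist(x,S_j)\}$ and $d_{-1}=1$, so that $d_{n+1}=0$. When $d_j<d_{j-1}$, let $q_j\in S_j\setminus S_{j-1}$ be a point of $S_j$ nearest to $x$. Put $T_j=T_{q_j}S_j$, and let $Q_j$ be the upper left $n\times n$ block of the orthogonal projection onto $T_j$.

Suppose that $C_1d_j\le\tau\le d_{j-1}/C_1$, with $C_1$ large. On the ball of radius $\tau/2$ about $x$, the minimum defining $\varphi_\tau$ is attained at the index $j$. By (S2), on that ball,
$$\Big|\varphi_\tau-\frac12\big(\dist(\cdot,q_j+T_j)^2+j\tau^2\big)\Big|\le C\tau^2\omega(2\tau).$$
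Hence $|M_\tau(x)-Q_j|\le C\omega(2\tau)$. The remaining values of $\tau$ have bounded measure for $d\tau/\tau$. Consequently
$$M(x,s)=\sum_jL_jQ_j+O(1),\qquad L_j=\log^+\frac{d_{j-1}}{\max\{d_j,s\}} .$$
We may discard the terms with $L_j\le1$. For the others, apply (S1) at $q_j$ to $L_j$ times the projection of $z$ on $T_j$. The field obtained has bound and Lipschitz constant $CsL_j/d_{j-1}\le C$. Its values at $x$ and $q_j$ differ by at most $CsL_jd_j/d_{j-1}\le Cs$. Summing the first $n$ components of these fields proves \eqref{adm}.

\medskip
\emph{Step 3: Finitely many points.} We claim that for $k\le2^n$ and distinct points $x_1,\dots,x_k\in U$ there are vectors $V_i$, with $|V_i|\le C$, such that
\begin{align}
V_i\cdot\nabla f_l(x_i)&=f_l(x_i)\log\frac1{|f_l(x_i)|}+O(|f_l(x_i)|),\label{v1}\\
V_i-V_{i'}&=(x_i-x_{i'})\log\frac1{|x_i-x_{i'}|}+O(|x_i-x_{i'}|).\label{v2}
\end{align}
These statements are invariant under $C^2$ changes of variables, so we may assume that the $f_l$ are analytic near $\bar U$. In a neighborhood of $\bar U^k\subset\R^{nk}$, resolve the functions $f_l(x_i)$ and all the coordinates of the differences $x_i-x_{i'}$. Cover $\pi^{-1}(\bar U^k)$ by finitely many relatively compact charts. In a chart with coordinates $\eta$, consider the bounded continuous field
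$$\mathcal V=\sum_j\eta_j\log\frac1{|\eta_j|}\,\frac{\partial}{\partial\eta_j}.$$
If $f$ is a monomial times a nonvanishing function, then $\mathcal Vf=f\log\frac1{|f|}+O(|f|)$. Let $(V_1,\dots,V_k)=d\pi(\mathcal V)$ at a preimage of $(x_1,\dots,x_k)$. This gives \eqref{v1}. It also gives \eqref{v2}, because $t\log\frac1{|t|}=t\log\frac1d+O(d)$ for $|t|\le d$.

\medskip
\emph{Step 4: The Lipschitz correction.} For $x\in U$ let $\mathcal K(x)$ be the compact convex set of those $z$ with $|z|\le C_2$ and
$$\Big|\big(X_0(x,0)+z\big)\cdot\nabla f_l(x)-f_l(x)\log\frac1{|f_l(x)|}\Big|\le C_2|f_l(x)|\qquad(l=1,2).$$
We verify the hypothesis of the finiteness principle when $C_2$ is large.

Given $x_1,\dots,x_k$, join them by a rooted spanning tree of minimal length. If $x_i$ has parent $x_{i'}$ at distance $s_i$, use \eqref{adm} to choose an admissible $Y_i$ with
$$Y_i(x_i)=M(x_i,s_i)(x_i-x_{i'})+O(s_i).$$
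Take $Y_i=0$ at the root. Let $W_i=\sum_jY_j(x_i)$, where $j$ runs over $i$ and its ancestors, and put
$$z_i=V_i-W_i-X_0(x_i,0).$$
By \eqref{v1} and admissibility, $z_i\in\mathcal K(x_i)$. In particular the sets $\mathcal K(x)$ are nonempty. Along an edge, the Lipschitz bounds for the $Y_j$ and property (i) give
\begin{align*}
W_i-W_{i'}&=M(x_i,s_i)(x_i-x_{i'})+O(s_i),\\
X_0(x_i,0)-X_0(x_{i'},0)&=\Big(\log\frac1{s_i}\,I-M(x_i,s_i)\Big)(x_i-x_{i'})+O(s_i).
\end{align*}
Together with \eqref{v2}, this yields $|z_i-z_{i'}|\le Cs_i$. In a minimal spanning tree, no edge on the path between two points is longer than their distance. So $x_i\mapsto z_i$ is $C$-Lipschitz. The finiteness principle gives a Lipschitz selection $Z$ of $\mathcal K$, and we set $X=X_0+Z$.

Since $a=\theta f_1$, the first half of (ii) holds. The first half of (iii) follows from \eqref{adm} and \eqref{doub}. Near almost every point of $\partial\Omega$, the function $b_0$ is a nonvanishing function times a power of an analytic function with nonzero gradient. Therefore a continuous field $Y$ with $|Y\cdot\nabla f_2|\le C|f_2|(1+|\log|f_2||)$ satisfies $Y\cdot\bn=0$ a.e. on $\partial\Omega\cap U$. Applied to $X(\cdot,0)$ and to the fields in \eqref{adm}, this gives the second halves of (ii) and (iii).
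\end{proof}

\section{A priori estimates}

We prove Theorem \ref{th1} by contradiction. Consider a sequence of solutions with $|\lambda|\le\Lambda$ and $\|u\|_\infty\to\infty$; its index is suppressed. Two parameters $\eps>0$ and $K\ge1$ will be fixed at the end. Constants $C,c$ without subscripts depend neither on them nor on the solution.

For $x\in\R^n$ define
\begin{gather*}
H(x,r)=r^\alpha N(x,r)\sup_{B(x,r)\cap\Omega}u^{p-1},\\
\rho(x)=\sup\{r\le1:H(x,r)\le1\},\qquad\sigma(x)=\sup\{r\le1:H(x,r)\le K\},
\end{gather*}
where $H=0$ if the ball misses $\Omega$. Since $H$ increases with the ball, $\rho$ and $\sigma$ are $1$-Lipschitz. They are bounded below for each solution, and $\rho\le\sigma\le K^{1/\alpha}\rho$. On $\Omega$ put
$$A=\big(\rho^\alpha N(x,\rho)\big)^{-\frac1{p-1}},\qquad h=\frac{A^2}{\rho^{\alpha}},\qquad d\mu=h\,dx,\qquad\cS=\int_\Omega\ell(\rho)\,d\mu .$$
Then
\begin{equation}\label{hh}
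u\le A,\qquad N(x,\rho)A^{p+1}=h=\rho^{-n-\beta}N(x,\rho)^{-\frac2{p-1}},\qquad\beta:=\alpha\frac{p+1}{p-1}-n>0 .
\end{equation}
Since $\|u\|_\infty\to\infty$, we have $\inf_\Omega\rho\to0$. Since $\mu(B(x,\rho/2))\ge c\rho^{-\beta}$, it follows that $\cS\to\infty$.

The symbol $o(\cS)$ refers to this limit with $\eps,K$ fixed. We write $\delta(\rho)$ for any bounded function that tends to $0$ with $\rho$. The density $h$ is bounded where $\rho$ is bounded below, so $\int\delta(\rho)\ell(\rho)\,d\mu=o(\cS)$. In particular, testing \eqref{weak} with $w$,
\begin{equation}\label{neg}
\int|\nabla w|^2dm\le C\mu(\Omega)=o(\cS).
\end{equation}

We shall use the following rescaling. Given $x_0\in\bar\Omega$ and $r\le1$, let
\begin{equation}\label{resc}
W=\frac{w(x_0+rx,ry)}{A_0},\qquad P=\frac{a(x_0+rx)}{N(x_0,r)},\qquad A_0=\big(r^\alpha N(x_0,r)\big)^{-\frac1{p-1}} .
\end{equation}
Energies are then measured in units of $A_0^2r^{n-\alpha}$. By \eqref{ggg}, wherever the trace of $W$ is bounded, its boundary datum is $PW^p+o(1)$, uniformly as $r\to0$.

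The first lemma says that little of $\cS$ is carried near points of much smaller scale.

\begin{lemma}\label{tight}
For $R\ge2$ let $\Sigma_{R,K}=\{x\in\Omega:H(x,R\rho(x))>K\}$. Then
$$\int_{\Sigma_{R,K}}\ell(\rho)\,d\mu\le C_RK^{-c}\cS .$$
\end{lemma}

\begin{proof}
We may assume that $K$ is large in terms of $R$. If $x\in\Sigma_{R,K}$, some $x'\in B(x,R\rho(x))\cap\Omega$ satisfies
$$A(x')^{p-1}\ge u(x')^{p-1}\ge c_RK\,A(x)^{p-1}.$$
On the other hand, \eqref{doub} gives $A(x')^{p-1}\le C_R\min\{1,\rho(x')/\rho(x)\}^{-C}A(x)^{p-1}$. Hence $\rho(x')\le\vartheta\rho(x)$, where $\vartheta=C_RK^{-c}\le\frac12$.

For $z\in B(x',\rho(x')/2)\cap\Omega$ we have $N(z,\rho(z))\le C_RN(x,\rho(x))$. By \eqref{hh}, $h(x)\le C_R(\rho(z)/\rho(x))^{n+\beta}h(z)$. Averaging over these $z$,
$$\ell(\rho(x))h(x)\le\frac{C_R}{\rho(x)^{n+\beta}}\int_{\{z:\ |z-x|\le2R\rho(x),\ \rho(z)\le2\vartheta\rho(x)\}}\rho(z)^\beta\ell(\rho(z))\,d\mu(z).$$
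Integrate in $x$ and use
$$\int_{\R^n}\max\Big\{\frac{|x-z|}{2R},\frac{\rho(z)}{2\vartheta}\Big\}^{-n-\beta}dx\le C_R\vartheta^\beta\rho(z)^{-\beta}.\qedhere$$
\end{proof}

On $\R^{n+1}_+$ put
$$s=s(x,y)=\min\{1,\sigma(x)+y\},\qquad\cL=\int\frac{\ell(s)\,w^2}{(\sigma+y)^2}\,dm .$$

\begin{lemma}\label{lower}
We have $\cS\le C\int\ell(s)|\nabla w|^2dm+o(\cS)$.
\end{lemma}

\begin{proof}
By Lemma \ref{tight}, fix $K_0$ so that $\Sigma_{8,K_0}$ carries at most half of $\cS$. Let $x_0\in\Omega\setminus\Sigma_{8,K_0}$ with $r=\rho(x_0)$ small, and rescale by \eqref{resc}. The trace of $W$ is at most $C$ on $B_8$. Its supremum over $B_2$ is at least $c$, because $H(x_0,2r)>1$. We claim that
$$\int_{\Cy_4}|\nabla W|^2dm\ge c .$$
Suppose this integral is small. By \eqref{moser} and Poincar\'e's inequality, the mean of $W$ over $\Cy_4$ is at least $c$. By the trace inequality, $W(\cdot,0)$ is close to this mean in $L^2(B_2)$. By \eqref{doub}, the rescaled domain contains a ball of radius $c$ in $B_2$ on which $|P|\ge\frac14$ and $P$ has one sign. Test the equation with a cutoff supported over this ball. The boundary term has modulus at least $c$, while the interior term is small. This proves the claim.

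Since $H(x_0,8r)\le K_0$, we have $cr\le\rho\le5r$ on $B(x_0,4r)$. The claim reads
$$h(x_0)\le Cr^{-n}\int_{B(x_0,4r)\times(0,4r)}|\nabla w|^2dm .$$
Multiplying by $\ell(\rho(x_0))$ and integrating in $x_0$, we get
$$\tfrac12\cS-o(\cS)\le C\int_{\{y\le C\rho(x)\}}\ell(\rho)|\nabla w|^2dm .$$
In this region $\ell(\rho)\le\ell(s)+C_K$, and \eqref{neg} finishes the proof.
\end{proof}

\begin{lemma}\label{hardy}
We have $\cL\le\eta(K)\cS+o(\cS)$, where $\eta(K)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
For both operators, the maximum principle bounds $w$ by the Poisson integral of $u$. With $t=|x-x'|+y$, the Cauchy--Schwarz inequality gives
$$w(x,y)^2\le C\Big(\int\frac{y^\alpha u(x')}{t^{n+\alpha}}dx'\Big)^2\le Cy^{\frac{3\alpha}2}\int\frac{u(x')^2}{t^{n+\frac{3\alpha}2}}\,dx' .$$
Fix $x'$ and let $\sigma'=\sigma(x')$. We claim that
$$\iint\frac{\ell(s)\,y^{1+\frac\alpha2}}{(\sigma(x)+y)^2\,t^{n+\frac{3\alpha}2}}\,dxdy\le C\ell(\sigma')\sigma'^{-\alpha}.$$
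Where $t\le\sigma'/2$, we have $\sigma(x)\ge\sigma'/2$, and the integral is at most $C\ell(\sigma')\sigma'^{-2}\int_0^{\sigma'}t^{1-\alpha}dt$. Where $t\ge\sigma'/2$, we use $\sigma(x)+y\ge y$ and $\ell(s)\le C\ell(\sigma')+\log(t/y)$. The angular integral converges, and we obtain $C\ell(\sigma')\int_{\sigma'/2}^\infty t^{-1-\alpha}dt$. This proves the claim. Hence
$$\cL\le C\int_\Omega\ell(\sigma)\frac{u^2}{\sigma^\alpha}\,dx\le C\int_\Omega\Big(\frac\rho\sigma\Big)^\alpha\ell(\rho)\,d\mu .$$
Outside $\Sigma_{R,K}$ we have $\sigma\ge\min\{R\rho,1\}$. By Lemma \ref{tight}, $\cL\le C(R^{-\alpha}+C_RK^{-c})\cS+o(\cS)$ for every $R\ge2$.
\end{proof}

We now localize at the scale $\sigma$. Choose a maximal family of points $x_i\in\bar\Omega$ for which the balls $B(x_i,\sigma(x_i)/100)$ are disjoint. Put
$$r_i=\sigma(x_i)/10,\qquad B_i=B(x_i,r_i),\qquad\Cy^i=B(x_i,3r_i)\times[0,3r_i),$$
and $\ell_i=\ell(r_i)$, $M_i=M(x_i,r_i)$. The balls $3B_i$ have bounded overlap, and $s$ is comparable to $r_i$ on $\Cy^i$. There are functions $\phi_i\ge0$, supported in $B_i\times[0,r_i)$, with $|\nabla\phi_i|\le C/r_i$ and $\sum\phi_i\le1$, such that $\sum\phi_i=1$ where $y+\dist(x,\Omega)\le\sigma(x)/100$.

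Let $\chi=\min\{1,100(y+\dist(x,\Omega))/\sigma\}$. Both $|\nabla\chi|$ and $|\nabla\ell(s)|$ are at most $C/(\sigma+y)$, and $\chi=0$ on $\Omega\times\{0\}$. Testing \eqref{weak} with $\chi^2\ell(s)w$ gives
\begin{equation}\label{upper}
\int\Big(1-\sum\phi_i\Big)\ell(s)|\nabla w|^2dm\le\int\chi^2\ell(s)|\nabla w|^2dm\le C\cL .
\end{equation}
Define
\begin{gather*}
E_i=\int\phi_i|\nabla w|^2dm,\qquad V_i=\frac1{p+1}\int_\Omega\phi_i\,a\,u^{p+1}dx,\\
T_i=\int\phi_i\,\nabla_xw\cdot M_i\nabla_xw\,dm-({\rm tr}\,M_i)\Big(\frac12E_i-V_i\Big).
\end{gather*}

\begin{lemma}\label{local}
There are $C_\eps$, independent of $K$, and $r_0=r_0(\eps,K)>0$ such that, whenever $r_i\le r_0$,
$$|E_i-(p+1)V_i|+\frac{(T_i)^+}{\ell_i}\le R_i:=\eps\mu(3B_i)+\frac{C_\eps}{r_i^2}\int_{\Cy^i}w^2dm .$$
\end{lemma}

\begin{proof}
Rescale by \eqref{resc} with $x_0=x_i$ and $r=r_i$. The trace of $W$ satisfies $W^{p-1}\le K$ on $B_3$. On $3B_i\cap\Omega$ we have $|a|u^{p+1}\le h$, and also $h\ge cA_0^2r^{-\alpha}$ because $\rho\le Cr$. So, in the new units, $\mu(3B_i)\ge c(1+\int_{B_3}|P|W^{p+1}dx)$. It suffices to bound the rescaled left side by
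\begin{equation}\label{goal}
\eps\Big(1+\int_{B_3}|P|W^{p+1}dx\Big)+C_\eps\int_{\Cy_3}W^2dm .
\end{equation}

Suppose this fails along a sequence with $r\to0$, for a large $C_\eps$ specified below. By Caccioppoli's inequality, the left side is at most $C\int_{\Cy_3}W^2dm+C_K$. If $C_\eps\ge2C$, it follows that $W$ is bounded in $L^2(\Cy_3,m)$, and hence locally in energy.

Pass to a subsequence. The rescaled domains converge in $B_3$, as uniformly Lipschitz epigraphs, to a set $\Omega_0$ as in Section 2. The rescaled cutoffs converge uniformly. So do the weights $P$, after Lipschitz extension, by \eqref{doub}. The matrices $M_i/\ell_i$ converge to some $\hat M\ge0$ with $|\hat M|\le C$. The functions $W$ converge weakly in energy, and locally strongly in $L^2$ together with their traces.

The limit vanishes on $D_0$. It satisfies \eqref{model} for test functions supported away from $D_0$, and so by density for all those vanishing on $D_0$. Testing each equation with a cutoff times its own solution shows that the local energies converge. Hence the gradients converge strongly in $L^2_{loc}(m)$.

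By (i), (iii) and \eqref{doub}, we have $|M_i\nabla P|\le C$ in the rescaled domain and $|M_i\bn|\le C$ on its boundary, within $B_3$. Since $\ell_i\to\infty$, the limits satisfy $\hat M\nabla P=0$ in $\Omega_0$ and $\hat M\nabla1_{\Omega_0}=0$ in $B_3$. Write $\hat M=\sum\kappa_je_j\otimes e_j$ with orthonormal $e_j$. Then $\Omega_0$ and $P$ are invariant along every $e_j$ with $\kappa_j>0$, and the limit of $T_i/\ell_i$ is
$$\sum_j\kappa_j\Big(\int\phi|\partial_{e_j}W|^2dm-I(W)\Big).$$
Proposition \ref{pro1} applies to each term. The limit of $E_i-(p+1)V_i$ is $-\int W\nabla W\cdot\nabla\phi\,dm$, which is estimated by Caccioppoli's and Young's inequalities. Thus the limit of the left side is at most $\eps\int_{B_3}|P|W^{p+1}dx+C'_\eps\int_{\Cy_3}W^2dm$, with $C'_\eps$ independent of $K$. If $C_\eps\ge C_\eps'$, this contradicts the failure of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
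\emph{Step 1: A Pohozaev inequality.} Since $\Omega$ is Lipschitz, there is a bounded Lipschitz field $\mathbf v$ on $\R^n$ with $\mathbf v\cdot\bn\ge1$ a.e. on $\partial\Omega$. With $X$ from Theorem \ref{th2}, define
$$\mathbf X(x,y)=\Big(X',\ y\log\frac1s\Big),\qquad X'=X(x,s)-C_3\,s\,\mathbf v(x).$$
For each solution this field is bounded and Lipschitz. By (i) and (ii), we can fix $C_3$ so that $X'\cdot\bn\le-s$ a.e. on $\partial\Omega$, for every $y$. As $s$ is bounded below, $\Psi_t={\rm id}-t\mathbf X$ maps $D$ into $D$ for small $t>0$. So $w^{(t)}=w\circ\Psi_t\in\mathcal H$.

Let $G(u)=\int_0^ug$ and $F(x,u)=\frac\lambda2u^2+a(x)G(u)$, and put
$$\mathcal J(v)=\frac12\int|\nabla v|^2dm-\int_\Omega F(x,v)\,dx .$$
In the next display the constants may depend on the solution. By \eqref{weak} and the trace inequality,
\begin{align*}
\mathcal J(w^{(t)})-\mathcal J(w)&\ge\frac12\int|\nabla(w^{(t)}-w)|^2dm-C_w\int_\Omega(w^{(t)}-w)^2dx\\
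&\ge-C_w\int(w^{(t)}-w)^2dm\ \ge\ -C_wt^2 .
\end{align*}
A change of variables shows that the right derivative of $\mathcal J(w^{(t)})$ at $t=0$ is $-\mathcal D$, where
\begin{align*}
\mathcal D={}&\int\Big(\nabla w\cdot D\mathbf X\,\nabla w-\frac12\Big({\rm div}\,\mathbf X+(1-\alpha)\log\frac1s\Big)|\nabla w|^2\Big)dm\\
&+\int_\Omega\big(F(x,u)\,{\rm div}_xX'+G(u)\,X'\cdot\nabla a\big)dx .
\end{align*}
Hence $\mathcal D\le0$.

\medskip
\emph{Step 2: Localization.} Everywhere $|D\mathbf X|\le C\ell(s)$. On the support of $\phi_i$, property (i) gives
$$D\mathbf X=\ell_iI_{n+1}-\begin{pmatrix}M_i&0\\0&0\end{pmatrix}+O(1),\qquad\log\frac1s=\ell_i+O(1).$$
Let $N_i=N(x_i,r_i)$ and $\gamma_i=\log(\|a\|_\infty/N_i)$, so that $0\le\gamma_i\le C\ell_i$. For $y=0$ and $x\in B_i\cap\Omega$ we have $|X'-X(x,0)|\le Cr_i$. By (ii), \eqref{doub} and the inequality $|a|\log(N_i/|a|)\le N_i$,
$$X'\cdot\nabla a=\gamma_ia+O(N_i).$$
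Moreover $N_i\le C_KN(x,\rho(x))$ there. By \eqref{ggg} and \eqref{hh},
$$u^2\le\delta(\rho)h,\qquad\Big|G(u)-\frac{u^{p+1}}{p+1}\Big|\le\delta(\rho)A^{p+1}.$$

Insert the functions $\phi_i$ into $\mathcal D$. The part with the factor $1-\sum\phi_i$ is controlled by \eqref{upper}. The errors just listed add up to $o(\cS)$, by \eqref{hh} and \eqref{neg}. We obtain
\begin{equation}\label{main}
0\ge\sum_i\Big[\ell_i\Big(nV_i-\frac{n-\alpha}2E_i\Big)+\gamma_iV_i-T_i\Big]-C\cL-o(\cS).
\end{equation}

\emph{Step 3: The contradiction.} Since $p$ is subcritical,
$$c_0:=\frac n{p+1}-\frac{n-\alpha}2>0 .$$
If $r_i\le r_0$, then by Lemma \ref{local} and $0\le\gamma_i\le C\ell_i$, the bracket in \eqref{main} is at least $c_0\ell_iE_i-C\ell_iR_i$. If $r_i>r_0$, the bracket is at least $c_0\ell_iE_i-C\ell(r_0)(E_i+\mu(B_i))$, and the sum of the subtracted terms is $o(\cS)$. By bounded overlap, and since $\ell_i\le C\ell(\rho)$ on $3B_i$,
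$$\sum_i\ell_iR_i\le C\eps\cS+CC_\eps\cL .$$
Combining this with \eqref{upper} and Lemmas \ref{lower} and \ref{hardy}, we arrive at
$$\cS\le C\sum_i\ell_iE_i+C\cL+o(\cS)\le C\big(\eps+(1+C_\eps)\eta(K)\big)\cS+o(\cS).$$
The constant $C$ does not depend on $\eps$ or $K$, and $C_\eps$ does not depend on $K$. Choose first $\eps$ small and then $K$ large. Then $\cS\le\frac12\cS+o(\cS)$, which is impossible. This proves Theorem \ref{th1}.
\end{proof}

\end{document}
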